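\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\nrd}{\operatorname{NRD}}
\newcommand{\cl}{\operatorname{CL}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\side}{\operatorname{side}}
\newcommand{\Z}{\mathbb{Z}}

\title{Ternary Constraints of Linear Non-Redundancy have Mal'tsev Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{constraint satisfaction, non-redundancy, Mal'tsev, acyclic coverings}

\begin{document}

\begin{abstract}
An instance of the constraint satisfaction problem is non-redundant if none of its constraints is implied by the others. If a constraint language extends to a Mal'tsev language over a larger finite domain, then its non-redundant instances on $n$ variables have $O(n)$ constraints. We prove the converse for all languages of arity at most three, over every finite domain. The extension can always be taken over an abelian group.
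\end{abstract}

\maketitle

\section{Introduction}

The algorithm of Bulatov and Dalmau for Mal'tsev constraints~\cite{BD}, and Dalmau's algorithm for generalized majority-minority constraints~\cite{Dalmau}, read the constraints of an instance one at a time. They maintain a small set of solutions that generates all the others. It is now known exactly when such generating sets have polynomial size~\cite{BIMMVW,IMMVW}, and the tractable constraint languages have been classified~\cite{Bulatov,Zhuk}.

Small generating sets also limit the number of constraints that can matter. In the Mal'tsev case the solution set of an instance on $n$ variables has a \emph{signature} with $O(n)$ entries, and each constraint that changes the solution set deletes an entry. Hence all but $O(n)$ constraints are implied by the rest. Lagerkvist and Wahlstr\"om~\cite{LW} observed that this applies to NP-complete languages too. It is enough that the language be the restriction of a Mal'tsev language over a larger domain.

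Bessiere, Carbonnel and Katsirelos~\cite{BCK} called the largest size of an instance without implied constraints the \emph{non-redundancy} of the language, and related it to learning with queries. It has since been studied in connection with kernelization~\cite{Carbonnel}. Brakensiek and Guruswami~\cite{BG} proved that it determines the size of sparsifiers up to polylogarithmic factors; see also~\cite{KPS}.

A central question in this line of work is whether Mal'tsev extensions are the only reason for linear non-redundancy~\cite{LW,BCK,BGJLW}. The answer is yes for binary languages~\cite{BCK}, and for Boolean relations that are symmetric or have arity at most three~\cite{CJP}. To our knowledge, for ternary relations it was open already on a domain of three elements. The basic example is
\[
\{111,\ 222,\ 012,\ 120,\ 201\},
\]
which comes from~\cite{BCK} and is studied in~\cite{BGJLW}. It has no Mal'tsev extension, but we know of no earlier superlinear lower bound for it.

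In this paper we answer the question for all languages of arity at most three, over every finite domain. Such a language has linear non-redundancy if and only if it has a Mal'tsev extension, and this can be tested by linear algebra over the integers. For pairwise connected relations without such an extension, including the example above, we also give an explicit lower bound.

A ternary relation without a Mal'tsev extension gives rise to a triangulated orientable surface in which all triangles but one carry tuples of the relation. This is the familiar passage from Latin bitrades to surfaces; see~\cite{CW}. We construct dense instances that map onto this surface in many ways, so that each constraint in turn is the only one sent to the exceptional triangle. The one substantial outside result that we use is Otto's theorem on acyclic coverings of finite graphs~\cite{Otto}. It plays the role that graphs of large girth play for binary relations in~\cite{BGJLW}. The explicit bound has a separate, self-contained proof, based on the classical mod~$2$ homology covering.

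We do not settle the question for arity four and above, where we obtain only a necessary condition. Also, our lower bounds are barely superlinear, and do not exclude upper bounds of the form $n(\log n)^{O(1)}$.

\section{Preliminaries}

Let $A$ be a finite set and write $[n]=\{1,\dots,n\}$. A \emph{constraint language} $\Gamma$ is a finite set of relations on $A$. A \emph{constraint} over $\Gamma$ consists of a relation $R\in\Gamma$ and a tuple of variables whose length is the arity of $R$. An assignment of values in $A$ to the variables \emph{satisfies} the constraint if it sends this tuple into $R$.

\begin{defi}
A sequence $C_1,\dots,C_m$ of constraints is \emph{non-redundant} if for every $j$ some assignment violates $C_j$ and satisfies all the other constraints. It is a \emph{chain} if for every $j$ some assignment violates $C_j$ and satisfies $C_1,\dots,C_{j-1}$. We denote by $\nrd(\Gamma,n)$ and $\cl(\Gamma,n)$ the largest length of a non-redundant sequence and of a chain, respectively, over $\Gamma$ on $n$ variables.
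\end{defi}

Clearly $\nrd(\Gamma,n)\le\cl(\Gamma,n)$. We write $\nrd(R,n)$ when $\Gamma=\{R\}$.

A ternary operation $\varphi$ is \emph{Mal'tsev} if $\varphi(x,y,y)=\varphi(y,y,x)=x$ for all $x,y$. A relation is \emph{invariant} under $\varphi$ if it is closed under coordinatewise application of $\varphi$.

\begin{defi}
A \emph{Mal'tsev extension} of $\Gamma$ consists of a finite set $\hat A\supseteq A$, a Mal'tsev operation $\varphi$ on $\hat A$, and, for each $R\in\Gamma$ of arity $r$, a relation $\hat R\subseteq\hat A^r$ that is invariant under $\varphi$ and satisfies $\hat R\cap A^r=R$. The extension is \emph{abelian} if $\hat A$ is an abelian group and $\varphi(x,y,z)=x-y+z$.
\end{defi}

For $a\in A$ let $\delta_a\in\Z^A$ be the unit vector at $a$. For ${\bf t}=(t_1,\dots,t_r)$ put $\chi({\bf t})=(\delta_{t_1},\dots,\delta_{t_r})$. The next notion was introduced for Boolean relations in~\cite{CJP}.

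\begin{defi}
A relation $R\subseteq A^r$ is \emph{balanced} if there is no ${\bf t}\in A^r\setminus R$ for which $\chi({\bf t})$ is an integer combination of the vectors $\chi({\bf u})$, ${\bf u}\in R$.
\end{defi}

The coefficients of such a combination sum to $1$. Thus $R$ is unbalanced exactly when there is an equation
\begin{equation}\label{eq:trade}
\chi({\bf t})+\chi({\bf u}_2)+\dots+\chi({\bf u}_m)=\chi({\bf v}_1)+\dots+\chi({\bf v}_m)
\end{equation}
with ${\bf t}\notin R$ and all ${\bf u}_j,{\bf v}_j\in R$, repetitions being allowed.

Following~\cite{BKM}, a ternary relation $R$ is \emph{pairwise connected} if for all $i\ne j$ the bipartite graph with sides $\pr_iR$ and $\pr_jR$ and edge set $\pr_{i,j}R$ is connected.

\begin{exa}{\bf (One-in-three)}
The relation $\{100,010,001\}$ is the restriction to $\{0,1\}$ of the equation $x+y+z=1$ over $\Z_3$. It therefore has an abelian extension, although its satisfiability problem is NP-complete.
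\end{exa}

\begin{exa}{\bf (Cyclic relations~\cite{BGJLW})}\label{ex:cyc}
For odd $m\ge3$ let $R_m\subseteq\Z_m^3$ consist of the tuples $(x,x,-2x)$ with $x\ne0$ and all the tuples $(x,x+1,-2x-1)$. Then $R_3$ is the relation displayed in the introduction. We have
\[
\sum_{x\in\Z_m}\chi(x,x,-2x)=\sum_{x\in\Z_m}\chi(x,x+1,-2x-1),
\]
so $R_m$ is unbalanced, with ${\bf t}=(0,0,0)$. Each binary projection of $R_m$ is a cycle of length $2m$ with one edge removed, so $R_m$ is pairwise connected.
\end{exa}

Our main result is the following.

\begin{thm}\label{th1}
Let $\Gamma$ be a constraint language whose relations have arity at most three. The following are equivalent:
\begin{enumerate}
\item every relation in $\Gamma$ is balanced;
\item $\Gamma$ has an abelian extension;
\item $\Gamma$ has a Mal'tsev extension;
\item $\cl(\Gamma,n)=O(n)$;
\item $\nrd(\Gamma,n)=O(n)$.
\end{enumerate}
If these conditions fail, then $\nrd(\Gamma,n)/n$ tends to infinity.
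\end{thm}

\begin{thm}\label{th2}
If a ternary relation $R$ is unbalanced and pairwise connected, then $\nrd(R,n)=\Omega\bigl(n(\log\log n)^{\epsilon}\bigr)$ for some $\epsilon>0$. In particular this holds for the relations of Example~\ref{ex:cyc}.
\end{thm}

The proofs are in Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

\section{Signatures and Extensions}

This section contains the upper bounds. They are known~\cite{BD,LW,CJP,BCK} and hold in every arity. We include the short proofs.

\begin{lem}\label{le:abelian}
If every relation in $\Gamma$ is balanced, then $\Gamma$ has an abelian extension.
\end{lem}

\begin{proof}
For $R\in\Gamma$ of arity $r$, let $L_R$ be the subgroup of $(\Z^A)^r$ generated by $\chi(R)$. If ${\bf t}\notin R$, then $\chi({\bf t})$ is nonzero in the finitely generated abelian group $(\Z^A)^r/L_R$. It therefore remains nonzero modulo some positive integer. Let $q\ge2$ be a common multiple of these integers, over all $R$ and ${\bf t}$. Take $\hat A=\Z_q^A$, identify $a$ with $\delta_a$, and let $\hat R$ be the reduction of $L_R$ modulo $q$.
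\end{proof}

The \emph{signature} of $S\subseteq\hat A^n$ is the set of triples $(i,a,b)$ for which $S$ contains two tuples, possibly equal, that agree on the first $i-1$ coordinates and have $i$th entries $a$ and $b$.

\begin{lem}\label{le:chain}
If $\Gamma$ has a Mal'tsev extension on $\hat A$, then $\cl(\Gamma,n)\le|\hat A|^2n$.
\end{lem}

\begin{proof}
We first show that nonempty invariant relations $S'\subseteq S$ with the same signature are equal. Let ${\bf s}\in S$, and suppose that ${\bf s}'\in S'$ agrees with ${\bf s}$ on the first $i-1$ coordinates. Then $(i,s'_i,s_i)$ is in the signature, so it is witnessed by some ${\bf u},{\bf u}'\in S'$. The tuple $\varphi({\bf s}',{\bf u},{\bf u}')\in S'$ agrees with ${\bf s}$ on the first $i$ coordinates. By induction, ${\bf s}\in S'$. Note also that only the empty relation has empty signature.

Given a chain, replace every relation $R$ by $\hat R$. The solution sets in $\hat A^n$ of the initial segments of the chain are invariant, and they decrease strictly. So their signatures decrease strictly, and a signature has at most $|\hat A|^2n$ elements.
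\end{proof}

\section{Proof of Theorem~\ref{th1}}\label{sec:proof1}

Lemmas~\ref{le:abelian} and~\ref{le:chain} give (1)$\Rightarrow$(2)$\Rightarrow$(3)$\Rightarrow$(4)$\Rightarrow$(5). It remains to prove that $\nrd(R,n)/n\to\infty$ for every unbalanced relation $R$ of arity at most three. We may assume that $R$ is ternary. Indeed, padding its tuples with a fixed element keeps it unbalanced, and the added variables can be deleted from the instances built below.

We describe instances by coloured graphs. The set of colours is $\Z_3=\{1,2,3\}$.

\begin{defi}
A \emph{system} is a finite simple bipartite graph whose nodes are called \emph{cells} and \emph{variables}. Every variable has a colour, and every cell is adjacent to exactly one variable of each colour. An edge has the colour of its variable. A system is \emph{$d$-regular} if every variable is adjacent to exactly $d$ cells.

A \emph{morphism} sends cells to cells and variables to variables, and preserves adjacency and colours. It is a \emph{covering} if it is bijective on the neighbours of every node.
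\end{defi}

A system defines an instance over $\{R\}$: each cell imposes $R$ on its three variables, listed by colour. Suppose that a $d$-regular system with $n_0$ variables defines a non-redundant instance. It has $dn_0/3$ cells. It is also satisfiable, since we can fix ${\bf s}\in R$ and give the value $s_i$ to all variables of colour $i$. Taking disjoint copies, we obtain
\begin{equation}\label{eq:copies}
\nrd(R,n)\ge dn/6\qquad\text{for all }n\ge n_0.
\end{equation}

\begin{defi}
A \emph{surface} is a connected $2$-regular system $G$ whose cells have signs $\varepsilon(g)=\pm1$, such that the two cells of each variable have opposite signs.
\end{defi}

The name comes from viewing cells as triangles and variables as their common sides. The signs then give an orientation.

\begin{prop}\label{pr:main}
Let $G$ be a surface, let $g_0$ be a cell of $G$, and let $d\ge2$. There is a $d$-regular system $X$ such that, for every cell $e$ of $X$, some morphism $X\to G$ has $e$ as the only preimage of $g_0$.
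\end{prop}

This implies the theorem. Take a positive cell for each term on the left of~\eqref{eq:trade} and a negative cell for each term on the right. For every colour $i$ and every $a\in A$, there are as many positive as negative cells whose tuple has $i$th entry $a$. Match them, and attach to each matched pair a new variable with colour $i$ and value $a$. Let $g_0$ be the cell of ${\bf t}$ and let $G$ be its connected component. Then $G$ is a surface, and its values satisfy every cell except $g_0$.

Pulling these values back along the morphisms of Proposition~\ref{pr:main} shows that $X$ defines a non-redundant instance. Since $d$ is arbitrary, \eqref{eq:copies} completes the proof of Theorem~\ref{th1}.

The rest of this section proves Proposition~\ref{pr:main}. We first build $X$. Given $e$, we then define the morphism on a subgraph around $e$, called the core, and finally extend it to all of $X$.

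\subsection{The base system}\label{sub:base}

A \emph{pattern} is a finite rooted tree $T$ with coloured edges, in which the edges at each node have distinct colours. A pair $(g,i)$ is a \emph{free slot} if the node $g$ has no edge of colour $i$. Let $h(g)$ be the depth of $g$. We define a $d$-regular system $\Omega=\Omega(T,d)$ as follows.
\begin{itemize}
\item The cells are the triples $(g,\omega,j)$, where $g\in T$, $\omega\in[d-1]^{h(g)}$ and $j\in[d]$.
\item For every edge of colour $i$ from $g$ to a child $g'$, and all $\omega\in[d-1]^{h(g)}$ and $j\in[d]$, there is an \emph{inner variable} of colour $i$. It is adjacent to $(g,\omega,j)$ and to the cells $(g',\omega a,j)$ with $a\in[d-1]$.
\item For every free slot $(g,i)$ and every $\omega\in[d-1]^{h(g)}$ there is an \emph{end variable} of colour $i$. It is adjacent to the cells $(g,\omega,j)$ with $j\in[d]$.
\end{itemize}
The cells with a given $j$, together with their inner variables, form a tree, which we call a \emph{tile}. Adding the adjacent end variables to a tile still gives a tree. Each tile has exactly one cell over the root of $T$, its \emph{root cell}. Let $o$ be the root cell of the first tile.

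\begin{lem}\label{le:base}
Let $M$ be the number of cells of $\Omega$. There is a connected $d$-regular system $B$ with at most $M!$ cells such that, for every cell $b$ of $B$, some covering $B\to\Omega$ sends $b$ to $o$.
\end{lem}

\begin{proof}
For each colour $i$, choose a permutation $h_i$ of the cells of $\Omega$ whose cycles are the neighbourhoods of the variables of colour $i$. All these cycles have length $d$. The cells of $B$ are the elements of the group $\langle h_1,h_2,h_3\rangle$, acting on the right. Its variables of colour $i$ are the cosets $\gamma\langle h_i\rangle$, and adjacency is membership. The map $\gamma\mapsto o\,b^{-1}\gamma$ sends each such coset bijectively onto a cycle of $h_i$, so it defines the required covering.
\end{proof}

View the surface $G$ as a multigraph whose vertices are its cells and whose edges are its variables. Let $T$ be a spanning tree rooted at $g_0$. It is a pattern. The variables of $G$ outside $T$ are called \emph{cut variables}. There is a morphism $\Omega(T,d)\to G$ that sends $(g,\omega,j)$ to $g$, inner variables to variables of $T$, and end variables to cut variables. Let $B$ be given by Lemma~\ref{le:base}.

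\subsection{Acyclic coverings}

Let $X\to B$ be a covering of graphs. For a set $\alpha$ of edges of $B$, an \emph{$\alpha$-edge} of $X$ is an edge lying over $\alpha$. Let $[x]_\alpha$ be the connected subgraph of $X$ formed by all walks from the node $x$ along $\alpha$-edges. We call these subgraphs \emph{pieces}.

A \emph{coset cycle} of length $m\ge2$ is a sequence $(x_j,\alpha_j)_{j\in\Z_m}$ such that, for all $j$,
\[
x_{j+1}\in[x_j]_{\alpha_j}\qquad\text{and}\qquad
[x_j]_{\alpha_{j-1}\cap\alpha_j}\cap[x_{j+1}]_{\alpha_j\cap\alpha_{j+1}}=\emptyset .
\]

\begin{thm}[Otto~\cite{Otto}]\label{th:otto}
For every $N\ge2$, every finite connected graph $B$ has a finite connected covering without coset cycles of length at most $N$.
\end{thm}

In the language of~\cite{Otto}, the covering is a component of the Cayley graph of a finite $N$-acyclic groupoid over $B$, and the pieces are its cosets. See also the closely related work~\cite{ABO}.

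Let $X$ be such a covering of our base system. It is a $d$-regular system. The value of $N$ depends only on $G$ and is fixed in Section~\ref{sub:guide}.

From now on, fix a cell $e$ of $X$. By Lemma~\ref{le:base} there is a covering $X\to B\to\Omega$ that sends $e$ to $o$. Let $\pi\colon X\to G$ be its composition with $\Omega\to G$. The morphism $\pi$ has many preimages of $g_0$, and our task is to get rid of all but one.

A subgraph $U$ of $X$ has \emph{radius at most $k$} if every node of $U$ can be reached from $e$ by passing through at most $k$ pieces, each of them contained in $U$.

\begin{lem}\label{le:convex}
Let $U$ have radius at most $k$, where $2k+2\le N$.
\begin{enumerate}
\item[(a)] The intersection of $U$ with a piece is empty or connected.
\item[(b)] If two pieces meet each other and both meet $U$, then they have a common node in $U$.
\item[(c)] The pieces $[x]_\alpha$ and $[x]_\beta$ intersect in $[x]_{\alpha\cap\beta}$.
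\end{enumerate}
\end{lem}

\begin{proof}
Part (c) restates the absence of coset cycles of length two.

For the other parts we need the following claim. If $m\le N$ and $x_{j+1}\in[x_j]_{\alpha_j}$ for all $j\in\Z_m$, then there are walks $w_j$ from $x_j$ to $x_{j+1}$, along $\alpha_j$-edges, whose concatenation is null-homotopic.

For $m=1$ take the empty walk. For $m\ge2$ the sequence is not a coset cycle. So for some $j$ and some node $z$ there are a walk $u$ from $x_j$ to $z$ along $(\alpha_{j-1}\cap\alpha_j)$-edges and a walk $u'$ from $z$ to $x_{j+1}$ along $(\alpha_j\cap\alpha_{j+1})$-edges. Put $w_j=uu'$. If $m=2$, let the other walk be $w_j^{-1}$. If $m\ge3$, replace $x_j$ and $x_{j+1}$ by $z$, omit $\alpha_j$, and apply induction. This gives a walk $w'_{j-1}$ ending at $z$, a walk $w'_{j+1}$ starting at $z$, and all the remaining walks. Put $w_{j-1}=w'_{j-1}u^{-1}$ and $w_{j+1}=(u')^{-1}w'_{j+1}$. The claim follows.

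Now let $x,x'\in U$ be joined by passing through one or two given pieces. Close this route up by returning from $x'$ to $e$, and going from $e$ to $x$, through at most $k$ pieces of $U$ each time. By the claim, there is a closed walk through the same sequence of pieces that lifts to a closed walk in the universal covering tree of $X$.

In this tree, the lift of the return part spans a subtree $\tilde U$. It maps into $U$ and contains the lifts of $x$ and $x'$. The nearest-point projection onto $\tilde U$ fixes each edge of $\tilde U$ and collapses every other edge to a node. Apply it to the lift of the part from $x$ to $x'$, and map the result to $X$.

If one piece $[x]_\alpha$ was given, we get a walk in $U$ from $x$ to $x'$ along $\alpha$-edges. This proves (a). If two pieces $[x]_\alpha$ and $[x']_\beta$ were given, we get a walk in $U$ from $x$ to $x'$ that uses first $\alpha$-edges and then $\beta$-edges. The node at which it switches proves (b).
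\end{proof}

Every path of length one or two in $X$ is a piece, since it is a lift of a path in $B$. So (a) has two consequences: $U$ is an induced subgraph, and no node outside $U$ has two neighbours in $U$.

\subsection{The guide}\label{sub:guide}

A \emph{residue of type $i$} in a system is the component of a cell in the subgraph formed by the edges of colours other than $i$. A cell lies in one residue of each type. A variable of colour $c$ lies in two residues, whose types are the two colours other than $c$. The residues of $X$ are pieces, and those of $G$ are cycles. In particular $G-g_0$ is connected, since the residues through $g_0$ join its three variables in pairs.

We build an auxiliary simplicial complex $\Delta$. It records how to move towards a single cell of $G$ while avoiding $g_0$. Each triangle of $\Delta$ has one vertex of each type $i\in\Z_3$, and its side opposite that vertex has colour $i$. Each triangle is labelled by a cell $g\ne g_0$ of $G$, and its sides are labelled by the variables of $g$ with the same colours.

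Start with one labelled triangle $\Delta_1$. To obtain $\Delta_j$ from $\Delta_{j-1}$, choose a side, with label $y$ say, and a cell $g\ne g_0$ adjacent to $y$. Glue along that side a triangle labelled $g$ whose third vertex is new.

By following walks in $G-g_0$, we can arrange that the final complex $\Delta=\Delta_s$ has the following property.
\begin{itemize}
\item[($*$)] For every residue $\rho$ of $G$ there is a vertex $\hat\rho$ of $\Delta$, of the same type, such that every cell of $\rho$ other than $g_0$ labels a triangle containing $\hat\rho$.
\end{itemize}
Indeed, first walk to a cell of $\rho-g_0$, and let $\hat\rho$ be the vertex of the last triangle that has the type $i$ of $\rho$. Then traverse $\rho-g_0$, which is connected. This uses only sides of colours other than $i$, so all the triangles added contain $\hat\rho$.

We set $N=4s+8$. All the subgraphs to which we apply Lemma~\ref{le:convex} will have radius at most $2s+3$.

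\begin{defi}
A \emph{partial solution} is a pair $(U,f)$ such that
\begin{itemize}
\item $U$ is a subgraph of $X$ that contains $e$ and all three edges at each of its cells;
\item $f\colon U\to G$ is a morphism, and $e$ is the only preimage of $g_0$.
\end{itemize}
A variable of $U$ is \emph{open} if it has a neighbour outside $U$. A residue of $X$ is \emph{open} if it contains an open variable.

The partial solution is \emph{guided by $\Delta_j$} if there is a type-preserving map $\ell$ from the open residues to the vertices of $\Delta_j$ with the following property: for every open variable $v$, the two residues through $v$ are sent to the ends of a side of $\Delta_j$ labelled $f(v)$.
\end{defi}

A residue that meets $U$ and has a node outside $U$ is open, because it is connected and the cells of $U$ have no neighbours outside $U$.

\subsection{The core}

\begin{lem}\label{le:core}
There is a partial solution of radius at most $3$ that is guided by $\Delta$.
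\end{lem}

\begin{proof}
We use the names ``inner'' and ``end'' for variables of $X$ according to their images in $\Omega$. Let $\Theta$ be the lift through $e$ of the first tile together with its end variables. It is a tree and a piece. It contains all neighbours of its cells and of its inner variables, and $e$ is its only cell with $\pi(e)=g_0$.

For a cut variable $y$, let $C_y$ be the cycle of $G$ formed by $y$ and the path in $T$ between the two cells of $y$. Let $\alpha_y$ be the set of edges of $B$ lying over $C_y$. For each end variable $v$ of $\Theta$, with $\pi(v)=y$, we call $[v]_{\alpha_y}$ a \emph{wall for $y$}. A wall contains all three-way adjacencies of $X$ only in part: it contains all $d$ cells of each of its variables, and exactly two variables of each of its cells. Let $U^-$ be the union of $\Theta$ and all the walls. It has radius at most $2$.

\medskip
\noindent\emph{Step 1: the shape of the core.}
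We claim that two different walls meet only inside $\Theta$. Different walls for the same $y$ are disjoint. Suppose that walls for $y$ and $y'\ne y$ meet. By Lemma~\ref{le:convex}(b) they share a node $z$ of $\Theta$, and by (c) their intersection is $[z]_{\alpha_y\cap\alpha_{y'}}$. The edges common to $C_y$ and $C_{y'}$ lie at variables of $T$. So this intersection uses only edges at inner variables, and such edges do not lead out of $\Theta$. This proves the claim. Thus each node of $U^-$ outside $\Theta$ belongs to a unique wall.

Let $x$ be a cell of $U^-$ outside $\Theta$, and let $v$ be the variable of $x$ that is not joined to $x$ by an edge of its wall. The edge $xv$ lies neither in $\Theta$ nor in any wall. Since $U^-$ is induced, $v\notin U^-$. It follows that $x$ is the only neighbour of $v$ in $U^-$. We call $v$ a \emph{side variable}.

Let $U$ be obtained from $U^-$ by adding all these edges $xv$. Then $U$ has radius at most $3$ and contains all edges at its cells. Every variable of $U^-$ is an inner variable of $\Theta$ or lies in a wall. So the open variables of $U$ are exactly the side variables.

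\medskip
\noindent\emph{Step 2: the morphism.}
For each cut variable $y$ choose a cell $g_y\ne g_0$ adjacent to $y$. Put $f=\pi$ on $\Theta$. In a wall for $y$, send every cell outside $\Theta$ to $g_y$. Send every variable of the wall outside $\Theta$, and every side variable attached to the wall outside $\Theta$, to the variable of $g_y$ with the same colour.

Only the edges with exactly one end in $\Theta$ need checking. Such an edge joins an end variable $v$ of $\Theta$ to a cell of the wall $[v]_{\alpha_y}$, where $y=\pi(v)$. Its ends are sent to $y$ and $g_y$, which are adjacent. Hence $(U,f)$ is a partial solution.

\medskip
\noindent\emph{Step 3: the two sides of a wall.}
This is where the signs are used. Fix $y$ and a direction along $C_y$. Suppose that $C_y$ enters a cell $g$ by colour $a$ and leaves it by colour $b$, and let $c$ be the third colour. Identifying the nonzero elements of $\Z_3$ with $\pm1$, put
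\[
\side(g,c)=\varepsilon(g)(b-a),\qquad \side(g,a)=\side(g,b)=-\varepsilon(g)(b-a).
\]
Since $b-a=c-b=a-c$ in $\Z_3$, we have
\[
\side(g,i)=\varepsilon(g)(i-b)\ \text{ for } i\ne b,\qquad
\side(g,i)=-\varepsilon(g)(i-a)\ \text{ for } i\ne a.
\]
Let $z$ be a variable of $C_y$ of colour $b$. One of its cells is left through $z$, the other is entered through $z$, and they have opposite signs. So for each $i\ne b$ the value $\side(g,i)$ is the same for both cells $g$ of $z$. Moreover, the two types $i\ne b$ have opposite values.

In particular, we can name the two residues of $G$ through $y$ as $\rho_y^{+}$ and $\rho_y^{-}$, according to the sides of their types at the cells of $y$. Both contain $g_y$. By ($*$), for each sign $\sigma$ there is a triangle $\tau_y^{\sigma}$ of $\Delta$ that is labelled $g_y$ and contains the vertex $\hat\rho_y^{\,\sigma}$.

\medskip
\noindent\emph{Step 4: the guiding map.}
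For a cell $x$ of $U$ and a type $i$, define a vertex $\ell(x,i)$ of $\Delta$ as follows.
\begin{itemize}
\item If $x\in\Theta$, then $\ell(x,i)=\hat\rho$, where $\rho$ is the residue of type $i$ through $\pi(x)$.
\item If $x\notin\Theta$ lies in a wall for $y$, then $\ell(x,i)$ is the vertex of type $i$ of $\tau_y^{\sigma}$, where $\sigma=\side(\pi(x),i)$ is computed along $C_y$.
\end{itemize}
Let two distinct cells $x,x'$ of $U$ share a variable $v$ of colour other than $i$. Then $v$ is not a side variable. We check that $\ell(x,i)=\ell(x',i)$.

If both cells lie in $\Theta$, their images lie in the same residue of type $i$. If neither does, then $v$ lies in a wall, which is the wall of both cells, and the sides agree by Step~3. If only $x$ lies in $\Theta$, then $v$ is an end variable over some $y$, and $x'$ lies in the wall $[v]_{\alpha_y}$. The residue of type $i$ through $y$ is $\rho_y^\sigma$ with $\sigma=\side(\pi(x'),i)$, and both values equal $\hat\rho_y^{\,\sigma}$.

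By Lemma~\ref{le:convex}(a), each residue of $X$ meets $U$ in a connected subgraph, if at all. So $\ell$ induces a map on the open residues.

Finally, let $v$ be the side variable of a cell $x$ in a wall for $y$. The types of the two residues through $v$ are the colours $a,b$ by which $C_y$ enters and leaves $\pi(x)$. These have the same side $\sigma$. So the two residues are sent to two vertices of the same triangle $\tau_y^\sigma$. The side joining them is labelled by the variable of $g_y$ with the colour of $v$, which is $f(v)$.
\end{proof}

\subsection{Closing the boundary}

\begin{lem}\label{le:step}
Let $j\ge2$ and $2k+2\le N$. If some partial solution of radius at most $k$ is guided by $\Delta_j$, then some partial solution of radius at most $k+2$ is guided by $\Delta_{j-1}$.
\end{lem}

\begin{proof}
Let $(U,f)$ be guided by $\Delta_j$ through $\ell$. Let $\tau$ be the last triangle of $\Delta_j$, let $g$ be its label, and let $u$ be its new vertex, of type $i$ say. The only sides of $\Delta_j$ that contain $u$ are sides of $\tau$.

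Let $\mathcal S$ be the set of open residues $\rho$ with $\ell(\rho)=u$. Obtain $U'$ from $U$ by adding all residues in $\mathcal S$, together with the edges of colour $i$ at their cells. Its radius is at most $k+2$. Extend $f$ by sending all new cells to $g$ and all new variables to the corresponding variables of $g$. Since $g\ne g_0$, no new preimage of $g_0$ is created.

To see that $f$ remains a morphism, let $x\in\rho\in\mathcal S$ be a new cell and let $v$ be a variable of $x$ that lies in $U$. Then $v$ is open. If $v$ had colour $i$, the edge $xv$ and the residue $\rho$ would be two pieces meeting $U$ whose only common node is $x\notin U$. This contradicts Lemma~\ref{le:convex}(b). So $v\in\rho$. The side of $\Delta_j$ assigned to $v$ contains $u$, and hence is a side of $\tau$. Therefore $f(v)$ is a variable of $g$, as required.

Define $\ell'$ on the open residues of $U'$ as follows. Keep the value of $\ell$ on a residue that was open in $U$. Send any other residue to the vertex of $\tau$ of its type. No variable of a residue in $\mathcal S$ is open in $U'$, so there are two kinds of open variable $v$ to check.

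\medskip
\noindent\emph{Case 1.} $v$ was open in $U$ and lies in no residue of $\mathcal S$.
\smallskip

Its side of $\Delta_j$ does not contain $u$, so it is a side of $\Delta_{j-1}$.

\medskip
\noindent\emph{Case 2.} $v$ is the variable of colour $i$ of a new cell $x\in\rho\in\mathcal S$.
\smallskip

Let $\rho'$ be a residue through $v$. We claim that $\ell'(\rho')$ is a vertex of $\tau$. This holds by definition unless $\rho'$ was open in $U$. In that case $\rho$ and $\rho'$ meet at $x$ and both meet $U$, so they share a node of $U$ by Lemma~\ref{le:convex}(b). By part (c), their intersection consists of one variable $v'$ of $x$ and the cells adjacent to $v'$. Hence $v'\in U$, and $v'$ is open in $U$. Its side joins $\ell(\rho)=u$ to $\ell(\rho')$, so $\ell(\rho')$ is a vertex of $\tau$. This proves the claim.

Thus the two residues through $v$ are sent to the ends of the side of $\tau$ opposite $u$. This side belongs to $\Delta_{j-1}$ and is labelled $f(v)$.
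\end{proof}

Apply Lemma~\ref{le:core} and then Lemma~\ref{le:step} $s-1$ times. We get a partial solution $(U,f)$ guided by the single triangle $\Delta_1$, with label $g\ne g_0$ say. Every open variable is then sent to a variable of $g$. Send all cells outside $U$ to $g$, and all variables outside $U$ to the corresponding variables of $g$. An edge outside $U$ has its cell outside $U$, and its variable is open or outside $U$. So we have a morphism $X\to G$ in which $e$ is the only preimage of $g_0$. This proves Proposition~\ref{pr:main}.\qed

\begin{cor}
Whether a language of arity at most three has linear non-redundancy can be decided in polynomial time, when the domain is part of the input.
\end{cor}

\begin{proof}
By Theorem~\ref{th1} it suffices to test each relation for balance. This means solving at most $|A|^3$ systems of linear equations over $\Z$ per relation.
\end{proof}

\begin{cor}
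Let $R$ have any arity $r\ge3$, and suppose that $\nrd(R,n)=O(n)$. For every partition of its coordinates into three nonempty blocks, the ternary relation obtained by treating each block as one coordinate is balanced.
\end{cor}

\begin{proof}
Otherwise, apply the construction above to that ternary relation. Replace each variable of colour $i$ by one variable for each coordinate in the $i$th block. This gives a non-redundant instance over $\{R\}$ with at most $r$ times as many variables.
\end{proof}

\section{Proof of Theorem~\ref{th2}}\label{sec:proof2}

Let $R$ be unbalanced and pairwise connected. We again use the base system of Section~\ref{sub:base}, but with a different pattern, for which the mod~$2$ homology covering can replace Theorem~\ref{th:otto}.

Adding the same tuple of $R$ repeatedly to both sides of~\eqref{eq:trade}, we may assume that each side has $2^{p-1}$ terms, with $p\ge1$. Let $Q=\{0,1\}^p$. Place the tuples of the left side on the points of $Q$ of even weight, with ${\bf t}$ at $0$. Place those of the right side on the points of odd weight. This defines a map $F^0\colon Q\to R\cup\{{\bf t}\}$ that takes the value ${\bf t}$ only at $0$.

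\subsection{Resolvable states}

A \emph{state of colour $i$} is a map $Q\to\pr_iR$. A map $F\colon Q\to R$ has three states $F_1,F_2,F_3$, its coordinate functions. So does $F^0$, because \eqref{eq:trade} implies $t_i\in\pr_iR$.

\begin{defi}
The \emph{resolvable} states form the smallest class such that
\begin{itemize}
\item a state that does not depend on some coordinate of $Q$ is resolvable;
\item if two states of a map $F\colon Q\to R$ are resolvable, then so is the third.
\end{itemize}
A partition of $Q$, in which empty blocks are allowed, is \emph{resolvable} if every state that is constant on its blocks is resolvable.
\end{defi}

\begin{lem}\label{le:merge}
Let $P_0,P_1,P_2$ be three of the blocks of a partition. Suppose that merging $P_1$ with $P_0$ gives a resolvable partition, and that so does merging $P_2$ with $P_0$. Then the partition itself is resolvable.
\end{lem}

\begin{proof}
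Let $F$ assign a tuple of $R$ to each block. It suffices to prove that its three states are resolvable. Call two tuples of $R$ adjacent if they agree in some coordinate. This makes $R$ a connected graph. We use induction on the distance from $F(P_1)$ to $F(P_0)$. The case of distance zero is the first hypothesis.

Otherwise, $F(P_1)$ agrees in some coordinate $i$ with a tuple ${\bf a}$ that is closer to $F(P_0)$. For ${\bf u}\in R$, let $F^{\bf u}$ be obtained from $F$ by changing the value on $P_2$ to ${\bf u}$. The state $F^{\bf u}_i$ is unchanged if we also change the value on $P_1$ to ${\bf a}$. So it is resolvable by induction.

Let $j,k$ be the other two colours. It follows that $F^{\bf u}_j$ is resolvable if and only if $F^{\bf u}_k$ is. The first of these states depends only on $u_j$ and the second only on $u_k$. For ${\bf u}=F(P_0)$ both are resolvable, by the second hypothesis. Since the graph $\pr_{j,k}R$ is connected, both are resolvable for every ${\bf u}\in R$. Taking ${\bf u}=F(P_2)$ finishes the proof.
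\end{proof}

\begin{lem}\label{le:even}
If every block of a partition has as many points of even weight as of odd weight, then the partition is resolvable.
\end{lem}

\begin{proof}
Call $P\subseteq Q$ \emph{good} if the partition $\{P,Q\setminus P\}$ is resolvable. Complements of good sets are good. If $P_1$ and $P_2$ are disjoint good sets, then Lemma~\ref{le:merge} applies with $P_0=Q\setminus(P_1\cup P_2)$, and shows that $P_1\cup P_2$ is good. Consequently, if $P'\subseteq P$ are good, so is $P\setminus P'$.

The empty set and the edges of the cube $Q$ are good, by the first clause of the definition. Take two points whose weights have different parities, and a shortest path between them. The vertex set of the path is a disjoint union of edges, and so is the set of its interior vertices. Hence the two points form a good set. It follows that every set with equally many even and odd points is good.

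This proves the lemma for partitions with at most two blocks. The general case follows from Lemma~\ref{le:merge} by induction on the number of blocks.
\end{proof}

By~\eqref{eq:trade}, each fibre of each state $F^0_i$ has equally many even and odd points. So all three states of $F^0$ are resolvable. Their derivations form a pattern $T$ with the following data:
\begin{itemize}
\item each node $g$ carries a map $F^g$, which is $F^0$ at the root and takes values in $R$ at every other node;
\item two nodes joined by an edge of colour $i$ have the same state of colour $i$;
\item each free slot $(g,i)$ has a \emph{direction} $\lambda\in[p]$ such that $F^g_i$ does not depend on coordinate $\lambda$.
\end{itemize}

\subsection{The homology covering}

Let $\Omega=\Omega(T,d)$, and let $B$ be given by Lemma~\ref{le:base}. Each cell of $\Omega$ inherits a map from $T$, each variable inherits a state, and each end variable inherits a direction.

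Fix a cell $b_0$ of $B$. The nodes of $X$ are the pairs $(z,c)$, where $z$ is a node of $B$ and $c$ is a set of edges of $B$ whose boundary modulo $2$ is $z+b_0$. For each edge $zz'$ of $B$, join $(z,c)$ to $(z',c+zz')$, where addition is symmetric difference. Then $X$ is a covering of $B$, and hence a $d$-regular system.

\begin{lem}
The system $X$ defines a non-redundant instance over $\{R\}$.
\end{lem}

\begin{proof}
Let $e=(b,c_0)$ be a cell. Use a covering $B\to\Omega$ that sends $b$ to $o$ to transfer maps, states and directions to $B$. Let $E_\lambda$ be the set of edges of $B$ at end variables of direction $\lambda$. Define $S(c)\in Q$ by
\[
S(c)_\lambda=0\quad\Longleftrightarrow\quad (c+c_0)\cap E_\lambda=\emptyset .
\]
Give each variable $(v,c)$ the value of the state of $v$ at $S(c)$.

Consider a cell $(x,c)$ and one of its variables $(v,c+xv)$. If $v$ is inner, then $S(c+xv)=S(c)$. If $v$ is an end variable, these two points differ at most in the direction of $v$, on which the state of $v$ does not depend. So the three variables of $(x,c)$ receive the tuple $F^x(S(c))$, where $F^x$ is the map carried by $x$. For the cell $e$ this tuple is ${\bf t}$.

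Conversely, if the tuple is not in $R$, then $x$ lies over a root cell and $S(c)=0$. Thus $c+c_0$ consists of edges at inner variables, and it has boundary $x+b$. The edges at inner variables form a forest whose trees are copies of tiles. So $x$ and $b$ lie in the same copy of a tile. A tile has only one root cell, whence $x=b$. Now $c+c_0$ is a set of edges of a forest with zero boundary, so $c=c_0$. Therefore $e$ is the only violated cell.
\end{proof}

The system $\Omega$ has $M\le|T|\,d^{|T|}$ cells, so $X$ has at most $M!\,2^{3M!}$ cells. The pattern $T$ does not depend on $d$. Hence there is a constant $K$ such that $X$ has at most $\exp(\exp(d^{K}))$ variables for all $d\ge2$. For large $n$, take $d=\lfloor(\log\log n)^{1/K}\rfloor$, with natural logarithms. Then~\eqref{eq:copies} gives Theorem~\ref{th2} with $\epsilon=1/K$.\qed

\end{document}
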